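\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\irn}{\int_{\R^N}}

\begin{document}

\title[Normalized ground states: a short proof]{Normalized ground states with at least mass critical growth: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bieganowski and Mederski on least energy solutions to
$$-\Delta u+\lambda u=g(u)\quad\hbox{in }\R^N,\ N\ge3,\qquad \irn|u|^2\,dx=\rho,$$
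where $g$ has at least mass critical growth. We minimize the maximum of the energy along $L^2$-preserving dilations. This functional is dilation invariant, so a minimizing sequence can be chosen bounded, and after symmetrization its weak limit is a minimizer. No coercivity estimate, concentration-compactness argument or multiplier for the Nehari--Pohozaev constraint is needed. The proof dispenses with the smoothness and strictness assumptions of the original theorem, and it gives a radial ground state of one sign even if $g$ is not odd.
\end{abstract}

\maketitle

\section{Introduction}

Given $N\ge3$ and $\rho>0$, we study pairs $(u,\lambda)\in H^1(\R^N)\times\R$ such that
\begin{equation}\label{eq}
\left\{\begin{array}{l}
-\Delta u+\lambda u=g(u)\quad\hbox{in }\R^N,\\[2pt]
\irn|u|^2\,dx=\rho.
\end{array}\right.
\end{equation}
They describe standing waves of a nonlinear Schr\"odinger equation whose mass, a conserved quantity of the evolution, is fixed in advance.

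We keep the notation of \cite{BM}. Thus $|\cdot|_q$ is the norm of $L^q(\R^N)$, $2_*:=2+\frac4N$, $2^*:=\frac{2N}{N-2}$, $G(s):=\int_0^sg(\tau)\,d\tau$ and $H(s):=g(s)s-2G(s)$. On $H^1(\R^N)$ we define
$$J(u):=\frac12|\nabla u|_2^2-\irn G(u)\,dx,\qquad M(u):=|\nabla u|_2^2-\frac N2\irn H(u)\,dx,$$
and we consider the subsets
$$\cS:=\{u:|u|_2^2=\rho\},\qquad\cD:=\{u:|u|_2^2\le\rho\},\qquad\cM:=\{u\ne0:M(u)=0\}.$$
Under the assumptions below, a weak solution $u\in H^1(\R^N)$ of $-\Delta u+\lambda u=g(u)$ is of class $\cC^1$, and the Nehari and Pohozaev identities give $M(u)=0$; see \cite[Appendix B]{Struwe}, \cite{BL,J}. A solution to \eqref{eq} having the least energy $J$ among all solutions is called a \emph{normalized ground state}. Since all solutions lie in $\cS\cap\cM$, it suffices to find one at the level $\inf_{\cS\cap\cM}J$.

For mass supercritical $g$ the energy is not bounded below on $\cS$. Jeanjean \cite{J} treated this case by a mountain pass argument, and Bartsch and Soave \cite{BS} by a minimax principle on $\cS\cap\cM$, both under a condition of Ambrosetti--Rabinowitz type. Jeanjean and Lu \cite{JL} removed that condition, still working with Palais--Smale sequences. Bieganowski and Mederski \cite{BM} minimized $J$ directly on $\cD\cap\cM$ and allowed mass critical growth at $0$. Their proof bounds $|\nabla u|_2$ and $J$ away from zero on $\cD\cap\cM$, establishes coercivity, and extracts a minimizer from a possibly infinite profile decomposition. Two analyses of Lagrange multipliers then show that the minimizer lies in $\cS$ and solves \eqref{eq}, and for $g$ not odd the symmetry comes from a theorem of Mari\c s \cite{Maris}. The method was refined in \cite{MS,BMS}. A direct minimization on $\cS\cap\cM$, based on the Brezis--Lieb lemma and the monotonicity of the least energy in $\rho$, can be found in \cite{LC}; see also \cite{Yang}. The proofs in \cite{MS,BMS,LC} again pass through an a priori bound and concentration-compactness. Our purpose is to show that all these steps can be avoided.

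We make the following assumptions.
\begin{itemize}
\item[(A0)] $g:\R\to\R$ is continuous.
\item[(A1)] $\eta:=\limsup_{s\to0}G(s)/|s|^{2_*}<\infty$.
\item[(A2)] $G(s)/|s|^{2_*}\to\infty$ as $|s|\to\infty$.
\item[(A3)] $G(s)/|s|^{2^*}\to0$ as $|s|\to\infty$.
\item[(A4)] $H(s)/|s|^{2_*}$ is nonincreasing on $(-\infty,0)$ and nondecreasing on $(0,\infty)$.
\item[(A5)] $\frac4NG(s)\le H(s)\le(2^*-2)G(s)$ for all $s\in\R$.
\end{itemize}
Let $C_{N,2_*}$ be the best constant in the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
|u|_{2_*}^{2_*}\le C_{N,2_*}^{2_*}|u|_2^{4/N}|\nabla u|_2^2,\qquad u\in H^1(\R^N).
\end{equation}

\begin{Th}\label{th:main}
Assume (A0)--(A5) and
\begin{equation}\label{mass}
2\eta C_{N,2_*}^{2_*}\rho^{2/N}<1.
\end{equation}
Then \eqref{eq} has a normalized ground state $u\in\cS\cap\cM$, with $\lambda\ge0$, such that
$$J(u)=\inf_{\cD\cap\cM}J=\inf_{\cS\cap\cM}J>0.$$
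The function $u$ is radially symmetric, and it is either positive or negative on all of $\R^N$. If $g$ is odd, then $u$ can be chosen positive.
\end{Th}

Let us check that this contains \cite[Theorem 1.1]{BM}. There $H$ is also required to be of class $\cC^1$, with a growth bound on $H'$, and (A4) has the equivalent form $2_*H(s)\le H'(s)s$. Condition \eqref{mass} is imposed with the larger factor $2^*$ in place of $2$. The first conclusion is that $\inf_{\cD\cap\cM}J$ is positive and attained, by a radial function if $g$ is odd. Next, each inequality in (A5) is assumed to be strict at points arbitrarily close to $0$ (only the first one if $g$ is odd and $N\in\{3,4\}$). The two infima are then shown to coincide and to be attained by a normalized ground state in two cases:
\begin{itemize}
\item[(a)] $g'(s)\to0$ as $s\to0$, and the ground state is radially symmetric with respect to a line;
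\item[(b)] $g$ is odd, and the ground state is positive and radial.
\end{itemize}
A radial function is symmetric with respect to every line through the origin, so all these assertions follow from Theorem \ref{th:main}. The relaxed bound \eqref{mass} is not new: it was obtained in \cite{BMS}, in an equivalent form, under smoothness and strictness assumptions.

Here are two examples, in which $2_*<p<2^*$.
\begin{itemize}
\item[(E1)] If $g(s)=\mu|s|^{2_*-2}s+|s|^{p-2}s$ with $\mu\ge0$, as in \cite{Soave}, then (A0)--(A5) hold with $\eta=\mu/2_*$.
\item[(E2)] Let $H(s)=\min\{|s|^p,|s|^{2^*}\}$, that is, $G(s)=s^2\int_0^{|s|}H(\tau)\tau^{-3}\,d\tau$. Then (A0)--(A5) hold with $\eta=0$, so the theorem applies for all $N\ge3$ and $\rho>0$. Here $H\notin\cC^1$, and $H=(2^*-2)G$ on $[-1,1]$.
\end{itemize}

The proof concerns the functional
$$\Psi(u):=\sup_{t>0}J(t\star u),\qquad\hbox{where }t\star u:=t^{N/2}u(t\,\cdot),$$
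and it has four steps.
\begin{itemize}
\item[\emph{Step 1.}] For $u\in\cD\setminus\{0\}$ the supremum is attained at exactly one $t$. Minimizing $J$ on $\cD\cap\cM$ is therefore the same as minimizing $\Psi$ on $\cD\setminus\{0\}$.
\item[\emph{Step 2.}] $\Psi$ does not increase if we keep a suitable one of the positive and negative parts of $u$, if we symmetrize, or if we multiply $u$ by a constant $\kappa\ge1$.
\item[\emph{Step 3.}] We take a radial minimizing sequence with $|\nabla u_n|_2=1$ and pass to the limit in $J(t\star u_n)\le\Psi(u_n)$ for each fixed $t$. The resulting inequality shows both that the weak limit is nonzero and that it is a minimizer. Positivity of the infimum is then automatic.
\item[\emph{Step 4.}] A one-sided difference quotient of $\Psi$ yields the equation.
\end{itemize}

Most of the ingredients are known. The dilations come from \cite{J} and the ball $\cD$ from \cite{BM}. The functional $\Psi$ is used in \cite{JL} to construct Palais--Smale sequences, and Step 4 is the differentiation argument of Szulkin and Weth \cite[Proposition 2.9]{SW}, adapted to dilations in \cite{JL}. In Step 2, the splitting by sign is the usual argument for Nehari manifolds, symmetrization along dilations is standard (see e.g. \cite{JZZ}), and the last property is a form of the rescaling in \cite[Section 3]{LC}. The normalization $|\nabla u_n|_2=1$ occurs in the coercivity proofs of \cite{JL,BM}, where it serves to reach a contradiction. The main point of this note is that the normalized sequence itself produces the minimizer. A second point is that uniqueness in Step 1 needs no strictness assumption.

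\section{Proof of Theorem \ref{th:main}}

Throughout this section (A0)--(A5) and \eqref{mass} are in force. Since $2^*-2>\frac4N$, condition (A5) gives $G\ge0$ and $0\le g(s)s\le2^*G(s)$. Hence $\sigma\mapsto\sigma^{-2^*}G(\sigma s)$ is nonincreasing on $(0,\infty)$, and
\begin{equation}\label{upper}
G(\sigma s)\le\sigma^{2^*}G(s)\qquad\hbox{for }\sigma\ge1,\ s\in\R.
\end{equation}
By (A1) and (A3), to each $\eps>0$ there corresponds $C_\eps>0$ with
\begin{equation}\label{growth}
G(s)\le(\eta+\eps)|s|^{2_*}+C_\eps|s|^{2^*}\qquad\hbox{and}\qquad G(s)\le C_\eps|s|^{2_*}+\eps|s|^{2^*}.
\end{equation}
In particular $|g(s)|\le C(|s|^{2_*-1}+|s|^{2^*-1})$, so $J$ is of class $\cC^1$ and $M$ is continuous. The map $(t,u)\mapsto t\star u$ is continuous from $(0,\infty)\times H^1(\R^N)$ to $H^1(\R^N)$, and it preserves the $L^2$-norm. Put
$$\vp_u(t):=J(t\star u)=\frac{t^2}2|\nabla u|_2^2-t^{-N}\irn G(t^{N/2}u)\,dx.$$
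With $k(s):=H(s)/|s|^{2_*}$ for $s\neq0$ and $k(0):=0$, differentiation gives
\begin{equation}\label{derivative}
\frac{\vp_u'(t)}t=\frac{M(t\star u)}{t^2}=|\nabla u|_2^2-\frac N2\irn k(t^{N/2}u)|u|^{2_*}\,dx,
\end{equation}
and this expression is nonincreasing in $t$ by (A4).

\begin{Lem}\label{lem:fiber}
For every $u\in\cD\setminus\{0\}$ there is $t_u>0$ such that $M(t\star u)$ is positive for $t<t_u$, zero for $t=t_u$ and negative for $t>t_u$. Moreover $t_u$ is the only maximum point of $\vp_u$, and $\vp_u>0$ on $(0,t_u]$.
\end{Lem}

\begin{proof}
By \eqref{GN} and \eqref{mass} we can fix $\eps>0$ with $(\eta+\eps)|u|_{2_*}^{2_*}<\frac12|\nabla u|_2^2$. From \eqref{growth},
$$t^2\Big(\frac12|\nabla u|_2^2-(\eta+\eps)|u|_{2_*}^{2_*}\Big)-C_\eps t^{2^*}|u|_{2^*}^{2^*}\le\vp_u(t)\le\frac{t^2}2|\nabla u|_2^2,$$
so $\vp_u(0^+)=0$ and $\vp_u(t)>0$ for small $t$. By (A2) and Fatou's lemma, $\vp_u(t)/t^2\to-\infty$ as $t\to\infty$. Thus $\vp_u'$ has a zero. As \eqref{derivative} is monotone, all the assertions follow once this zero is unique.

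Suppose that $t_1<t_2$ are two zeros. Put $v:=t_2^{N/2}u$ and $\theta:=(t_1/t_2)^{N/2}<1$. By \eqref{derivative} and (A4), $k(\theta v)=k(v)$ a.e. Since $k$ is continuous away from $0$, we get $k(\theta s)=k(s)$ for every $s$ in the essential range $R$ of $v$.

The set $R$ is an interval containing $0$. Indeed, if $0<a<b$ and $\{a<v<b\}$ is a null set, then $\min\{\max\{v-a,0\},b-a\}\in H^1(\R^N)$ has zero gradient, so $v\le a$ a.e. The same applies to $-v$.

Hence $\theta R\subset R$, and by iteration $k(\theta^nv)=k(v)$ a.e. for all $n\ge1$. Therefore \eqref{derivative} vanishes at the points $t_2(t_1/t_2)^n$, and by monotonicity on all of $(0,t_2]$. Then $\vp_u=\vp_u(0^+)=0$ on $(0,t_2]$, which contradicts the positivity of $\vp_u$ near $0$.
\end{proof}

Consequently, for $u\in\cD\setminus\{0\}$ and $t>0$,
$$t_u\star u\in\cD\cap\cM,\qquad\Psi(t\star u)=\Psi(u)=J(t_u\star u)>0,$$
and $t_u=1$ if $u\in\cM$. It follows that
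$$c:=\inf_{\cD\setminus\{0\}}\Psi=\inf_{\cD\cap\cM}J\in[0,\infty).$$

Write $u_+:=\max\{u,0\}$ and $u_-:=\min\{u,0\}$. For $0\le u\in H^1(\R^N)$ let $u^*$ be the Schwarz symmetrization of $u$. It is radial, nonincreasing and equimeasurable with $u$, and $|\nabla u^*|_2\le|\nabla u|_2$; see \cite[Section 3.3 and Lemma 7.17]{LL}. For $u\le0$ we set $u^*:=-(-u)^*$.

\begin{Lem}\label{lem:operations}
Let $u\in\cD\setminus\{0\}$.
\begin{itemize}
\item[(a)] If $u$ changes sign, then $\min\{\Psi(u_+),\Psi(u_-)\}<\Psi(u)$.
\item[(b)] If $u$ does not change sign, then $\vp_{u^*}\le\vp_u$, and so $\Psi(u^*)\le\Psi(u)$.
\item[(c)] If $\kappa\ge1$, then $\Psi(\kappa u)\le\Psi(u)$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) We have $u_\pm\in\cD\setminus\{0\}$ and $\vp_u=\vp_{u_+}+\vp_{u_-}$. At $t=\min\{t_{u_+},t_{u_-}\}$ one of the two summands takes its maximal value, and the other is positive by Lemma \ref{lem:fiber}.

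(b) Symmetrization preserves $\irn G(t^{N/2}u)\,dx$ and does not increase $|\nabla u|_2$.

(c) Inequality \eqref{upper} at the point $\kappa s$, with $\sigma=\kappa^{(N-2)/2}$, reads $\kappa^{-N}G(\kappa^{N/2}s)\le G(\kappa s)$. Hence $J(\kappa v)\le J(\kappa\star v)$ for all $v\in H^1(\R^N)$, the gradient terms being equal. Taking $v=t\star u$ we get $\vp_{\kappa u}(t)\le\vp_u(\kappa t)$ for all $t>0$.
\end{proof}

\begin{Lem}\label{lem:attained}
There is a radial function $u\in\cS\cap\cM$ which does not change sign and satisfies $J(u)=c>0$.
\end{Lem}

\begin{proof}
Take $(u_n)\subset\cD\setminus\{0\}$ with $\Psi(u_n)\to c$. By Lemma \ref{lem:operations} (a), (b) we may assume that each $u_n$ is radial and does not change sign. Since $\Psi$ is dilation invariant, we may also assume that $|\nabla u_n|_2=1$. Then $(u_n)$ is bounded in $H^1_{\rm rad}(\R^N)$, which embeds compactly in $L^{2_*}(\R^N)$ \cite{Strauss}. Along a subsequence, $u_n\to v$ weakly in $H^1(\R^N)$, strongly in $L^{2_*}(\R^N)$ and a.e. The limit $v\in\cD$ is radial and does not change sign, and $|\nabla v|_2\le1$.

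Fix $t>0$ and let $w_n:=t\star u_n$. By \eqref{growth}, Fatou's lemma applies to the functions $C_\eps|w_n|^{2_*}+\eps|w_n|^{2^*}-G(w_n)\ge0$, and it yields
$$\limsup_{n\to\infty}\irn G(w_n)\,dx\le\irn G(t\star v)\,dx+\eps\sup_n|w_n|_{2^*}^{2^*}.$$
The supremum is finite by the Sobolev inequality, and $\eps>0$ is arbitrary. As $J(w_n)\le\Psi(u_n)$, we obtain
\begin{equation}\label{key}
\frac{t^2}2-\irn G(t\star v)\,dx\le c\qquad\hbox{for every }t>0.
\end{equation}
This is impossible for $v=0$. Since $|\nabla v|_2\le1$, it also gives $\Psi(v)\le c$.

Now $w:=\sqrt\rho\,v/|v|_2$ lies in $\cS$, and $c\le\Psi(w)\le\Psi(v)\le c$ by Lemma \ref{lem:operations} (c). The function $u:=t_w\star w$ has the required properties, because $J(u)=\Psi(w)>0$.
\end{proof}

\begin{Lem}\label{lem:equation}
If $u\in\cD\cap\cM$ and $J(u)=c$, then $-\Delta u+\lambda u=g(u)$ for some $\lambda\ge0$. If in addition $u\notin\cS$, then $\lambda=0$.
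\end{Lem}

\begin{proof}
Let $w\in H^1(\R^N)$ be such that $u_\eps:=u+\eps w\in\cD\setminus\{0\}$ for all small $\eps>0$, and write $t_\eps:=t_{u_\eps}$. If $0<a<1<b$, then $M(a\star u)>0>M(b\star u)$ by Lemma \ref{lem:fiber}. For small $\eps$ the same inequalities hold for $u_\eps$, so $a<t_\eps<b$. Thus $t_\eps\to1$ as $\eps\to0^+$.

We have $J(t_\eps\star u_\eps)=\Psi(u_\eps)\ge c=\Psi(u)\ge J(t_\eps\star u)$. By the mean value theorem there is $\delta_\eps\in(0,\eps)$ such that
$$0\le\frac{J(t_\eps\star u_\eps)-J(t_\eps\star u)}{\eps}=J'\big(t_\eps\star(u+\delta_\eps w)\big)(t_\eps\star w).$$
Letting $\eps\to0^+$ we get $J'(u)(w)\ge0$.

This applies to every $w$ with $\irn uw\,dx<0$. A continuous linear functional which is nonnegative on this open half-space vanishes on its boundary. Hence $J'(u)(w)=-\lambda\irn uw\,dx$ for some $\lambda\in\R$ and all $w$, and the choice $w=-u$ gives $\lambda\ge0$. If $u\notin\cS$, then every $w$ is admissible, so $J'(u)=0$.
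\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $u$ be given by Lemma \ref{lem:attained}. It solves \eqref{eq} with $\lambda\ge0$ by Lemma \ref{lem:equation}, and
$$0<c=\inf_{\cD\cap\cM}J\le\inf_{\cS\cap\cM}J\le J(u)=c.$$
So $u$ is a radial normalized ground state. Since $u$ does not change sign and $g(s)s\ge0$, we have $-\Delta|u|+\lambda|u|=|g(u)|\ge0$. The strong maximum principle \cite[Theorem 8.19]{GT} gives $|u|>0$ on $\R^N$. If $g$ is odd and $u<0$, we replace $u$ by $-u$.
\end{proof}

We close with a complement which is not needed for Theorem \ref{th:main}. It describes all minimizers and recovers the strict monotonicity of the ground state energy shown in \cite{BM}. Consider the condition
\begin{equation}\label{strict}
\hbox{for every $\gamma>0$, both $(-\gamma,0)$ and $(0,\gamma)$ contain a point where }H<(2^*-2)G.
\end{equation}
This is the strictness condition of \cite{BM}, imposed on each half-line because a minimizer takes its values in only one of them. We use the theorem of Brothers and Ziemer \cite{BZ}: if $0\le u\in H^1(\R^N)$, $|\nabla u^*|_2=|\nabla u|_2$, and $\nabla u^*\ne0$ a.e. on $\{0<u^*<\operatorname{ess\,sup}u\}$, then $u$ is a translate of $u^*$.

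\begin{Prop}\label{prop}
Every minimizer $u$ of $J$ on $\cD\cap\cM$ is a translate of a positive or negative radial solution of $-\Delta u+\lambda u=g(u)$, with $\lambda\ge0$. If $N\in\{3,4\}$ or \eqref{strict} holds, then $\lambda>0$ and $u\in\cS$, and the map $\rho\mapsto\inf_{\cS\cap\cM}J$ is strictly decreasing on the range given by \eqref{mass}.
\end{Prop}

\begin{proof}
By Lemma \ref{lem:operations} (a), $u$ does not change sign. Replacing $u$ and $g$ by $-u$ and $-g(-\,\cdot)$ if necessary, we assume $u\ge0$. For $t=t_{u^*}$ we have $c\le\vp_{u^*}(t)\le\vp_u(t)\le\vp_u(1)=c$. Hence $t=1$, $|\nabla u^*|_2=|\nabla u|_2$, and $u^*$ is a minimizer too. By Lemma \ref{lem:equation} and the maximum principle, $u^*(x)=U(|x|)$, where $U\in\cC^2(0,\infty)$, $U>0$, $U'\le0$ and
$$(r^{N-1}U')'=r^{N-1}\big(\lambda U-g(U)\big)\qquad\hbox{for some }\lambda\ge0.$$

Suppose that $U'(r_0)=0$ for some $r_0>0$. Then $U'$ has a maximum at $r_0$, so $U''(r_0)=0$ and $g(U(r_0))=\lambda U(r_0)$. The function $g(s)/s=H(s)/s^2+2G(s)/s^2$ is nondecreasing for $s>0$, by (A4), $H\geq0$ and $(G(s)/s^2)'=H(s)/s^3$. Therefore $r^{N-1}U'$ is nonincreasing on $(0,r_0]$. It is also nonpositive and vanishes at $r_0$, so it vanishes on $(0,r_0]$, and $U(r_0)=\max U$. By the theorem of Brothers and Ziemer, $u$ is a translate of $u^*$.

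Assume now that $\lambda=0$. Then $r^{N-1}U'$ is nonincreasing on $(0,\infty)$ and somewhere negative, so $U(r)\ge ar^{2-N}$ for some $a>0$ and all large $r$. Since $u\in L^2(\R^N)$, this forces $N\ge5$. Moreover,
$$0=M(u)-J'(u)(u)=\frac{N-2}2\irn\big((2^*-2)G(u)-H(u)\big)\,dx.$$
By (A5), $H=(2^*-2)G$ on $(0,\max U]$, so \eqref{strict} fails. Thus either hypothesis gives $\lambda>0$, and then $u\in\cS$ by Lemma \ref{lem:equation}.

Finally, a ground state of mass $\rho'<\rho$ belongs to $(\cD\setminus\cS)\cap\cM$. It is therefore not a minimizer on $\cD\cap\cM$, and its energy exceeds $c$.
\end{proof}

\end{document}
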